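\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Full regularity in an overdetermined problem]{An overdetermined torsion problem with H\"older boundary condition: the threshold for full regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the subsets of $\rn$ of largest torsional rigidity under the constraint $\int_\Om g^2\le1$, where $g$ is homogeneous of degree $\alpha\ge1$ and of class $C^{0,\beta}$ on the sphere. If $\beta\ge1/2$, their boundary has no singular points away from the origin, in any dimension. The same is true for every $\beta>0$ if $N\le7$. In all the remaining cases we construct a singular optimal set.
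\end{abstract}

\maketitle

\section{Introduction}

When Dirichlet and Neumann data are both prescribed for an elliptic equation, a solution can be expected only on special domains. For the torsion equation with constant data these are the balls, by Serrin's theorem \cite{Se}. For variable data one can find a domain by shape optimization, but it solves the problem in the classical sense only if its boundary is regular. Here we decide when this happens for the problem
\begin{equation}\label{over}
-\Delta u=1\ \text{ in }\Om,\qquad u=0\ \text{ and }\ |\nabla u|=g\ \text{ on }\p\Om .
\end{equation}
Throughout, $N\ge2$, $O$ is the origin of $\rn$, and
\begin{equation}\label{hyp}
g(x)=|x|^\alpha G(x/|x|),\qquad \alpha>0,\qquad 0<G\in C^{0,\beta}(S^{N-1}),\qquad 0<\beta<1 .
\end{equation}

Let $u_\Om\in H^1_0(\Om)$ be the stress function of $\Om$, that is, the solution of $-\Delta u_\Om=1$, and set
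$$
T(\Om)=\int_\Om u_\Om\,dx,\qquad \phi(\Om)=\int_\Om g^2\,dx .
$$
Bianchini, Henrot and Salani \cite{BHS} obtain \eqref{over}, up to a Lagrange multiplier, as the optimality condition of
\begin{equation}\label{shape}
\max\{T(\Om)\ :\ \phi(\Om)\le1\}.
\end{equation}
Their main result \cite[Theorem 2.1]{BHS} gives a bounded open solution. Away from $O$, its boundary is regular if $N=2$, and regular outside an $\mathcal H^{N-1}$-null set if $N\ge3$.

The general theory of the one-phase problem now gives more. The dimension reduction of Weiss \cite{W} and the theorem of Jerison and Savin \cite{JS} bound the dimension of the singular set by $N-5$; see \cite{EHR} for overdetermined problems with a weighted volume constraint. The recent proof \cite{O} that minimizing cones are flat up to dimension six improves this to $N-7$, and yields full regularity away from $O$ for $N\le6$. For general minimizers this is optimal, because of the cone of De Silva and Jerison \cite{DJ1}. Regularity in all dimensions is known for a constant Neumann datum under a monotonicity condition: see \cite{DJ2} for graphs, and \cite{DJS,ESV} for the analogue of the Hardt--Simon foliation \cite{HS}. Those arguments compare a solution with its translates. In our case a translation by $\ep$ changes $g$ by $\ep^\beta$, which is much larger than $\ep$.

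For $\alpha\ge1$ we obtain a complete answer: \emph{the solutions of \eqref{shape} are regular away from $O$ for every $g$ as in \eqref{hyp} if and only if $N\le7$ or $\beta\ge1/2$}. If $\alpha>1$ the origin is an interior point, so the statement concerns the whole boundary. If $\alpha=1$ the origin can be a corner, already in the plane. We prove nothing new about optimal sets for $0<\alpha<1$, where the dilates of a solution need not be ordered.

Section \ref{secshape} contains the statements and the facts we take from the literature. Starshapedness and two linear lemmas are proved in Section \ref{secbasic}, and regularity in Section \ref{secreg}. The singular solutions are built in Section \ref{secsing}, and the corner in Section \ref{secorigin}.

\section{The shape optimization problem}\label{secshape}

We identify a solution $\Om$ of \eqref{shape} with the positivity set of its continuous stress function. We denote by $\nu$ the outer unit normal, and write $B_r=B(O,r)$.

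\begin{theorem}\label{main}
Let $g$ satisfy \eqref{hyp} with $\alpha\ge1$, and let $\Om$ solve \eqref{shape}.
\begin{enumerate}
\item[(i)] If $\beta\ge1/2$, then in every dimension $\p\Om\setminus\{O\}$ is a $C^{1,\beta}$ hypersurface, and $x\cdot\nu>0$ on it.
\item[(ii)] If $N\le7$, then $\p\Om\setminus\{O\}$ is a $C^{1,\beta}$ hypersurface for every $\beta$.
\item[(iii)] If $\alpha>1$, then $O\in\Om$. If also $N\ge8$, the directions $x/|x|$ of the singular points of $\p\Om$ form a set of Hausdorff dimension at most $N-8$.
\end{enumerate}
\end{theorem}

None of the numbers $1/2$, $7$ and $N-8$ can be improved.

\begin{theorem}\label{example}
Let $N\ge8$, $0<\beta<1/2$ and $\alpha\ge1$. There are $g$ satisfying \eqref{hyp} and a solution $\Om\ni O$ of \eqref{shape} whose boundary is singular at every point of an $(N-8)$-dimensional sphere centered at $O$.
\end{theorem}

\begin{corollary}\label{cor}
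Let $\alpha>1$. The following are equivalent:
\begin{enumerate}
\item[(a)] for every $g$ satisfying \eqref{hyp}, Problem \eqref{over} has a solution with $\Om$ a bounded $C^1$ domain containing $O$ and $u\in C^1(\overline\Om)$;
\item[(b)] $N\le7$ or $\beta\ge1/2$.
\end{enumerate}
Such a solution, when it exists, is unique.
\end{corollary}

\begin{remark}\rm
The exponent $1/2$ can be guessed as follows. In a ball of radius $r$ centered on $\p\Om$, the stress functions of $\Om$ and $(1+r)\Om$ differ by a relative amount of at least $cr$. A displacement of the boundary by $r^2$, which has the same relative size, changes $g$ by up to $r^{2\beta}$. So the oscillation of $g$ can hold the boundary in place only if $2\beta\le1$. The borderline case needs a separate argument, given in Paragraph \ref{parlower}.
\end{remark}

\subsection{Normalization}
Put $\kappa=\frac{N+2}{N+2\alpha}$ and let $S$ be the maximum in \eqref{shape}. By scaling, $T\le S\phi^\kappa$, with equality exactly for the dilates of the solutions. The inequality also holds for quasi-open sets \cite[Section 2]{BHS}. Thus, for $0\le v\in H^1(\rn)$ with $\phi=\phi(\{v>0\})$ finite,
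$$
E_g(v):=\int_{\rn}\big(|\nabla v|^2-2v+g^2\chi_{\{v>0\}}\big)\,dx\ \ge\ \phi-S\phi^\kappa .
$$
If $\alpha>1$, the right-hand side is minimal for exactly one value of $\phi$. The minimizers of $E_g$ are then the stress functions of the solutions of \eqref{shape}, dilated to that value. If $\alpha=1$, we multiply $g$ by a constant so that $S=1$. Then $\min E_g=0$, and the stress function of any dilate of a solution is a minimizer.

From now on $\alpha\ge1$, $u\not\equiv0$ minimizes $E_g$, and $\Om=\{u>0\}$. The stress function of $t\Om$ is
$$
u_t(x)=t^2u(x/t),\qquad\text{and it minimizes } E_{t^{1-\alpha}g}.
$$

\subsection{Known facts}
A \emph{minimizing cone} is a nonzero, nonnegative, $1$-homogeneous local minimizer $U$ of $\int|\nabla U|^2+\chi_{\{U>0\}}$. It is \emph{flat} if $U=(y\cdot e)^+$ for a unit vector $e$. For (P1)--(P3) see \cite{AC,GS,W,D,DET,V}. Let $x_0\in\p\Om\setminus\{O\}$.

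\smallskip
(P1) The function $u$ is continuous, has compact support, and $-\Delta u=1$ in $\Om$. Near $x_0$ it is Lipschitz, $u\ge c\dist(\cdot,\rn\setminus\Om)$, and both $\Om$ and its complement fill a fixed fraction of every small ball centered on $\p\Om$. Moreover $u$ is nondegenerate: if $r+r^{-1}\sup_{B(x,r)}u\le c_N\inf_{B(x,r)}g$, then $u=0$ in $B(x,r/2)$.

\smallskip
(P2) Every sequence $r\to0$ has a subsequence along which $u(x_0+ry)/(g(x_0)r)$ converges locally uniformly to a minimizing cone, called a blow-up. This follows from the almost monotonicity of the Weiss energy. We denote by $\Theta(x_0)$ the Weiss energy of the blow-ups at $x_0$.

\smallskip
(P3) If some blow-up is flat, $x_0$ is \emph{regular}: near $x_0$ the boundary is $C^{1,\beta}$, $u$ is $C^{1,\beta}$ up to it, and $|\nabla u|=g$ on it. Otherwise $x_0$ is \emph{singular}. Near the regular free boundary points of a blow-up, the convergence in (P2) is $C^1$ up to the free boundary.

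\smallskip
(P4) For a minimizing cone $U$, the set $\{U>0\}$ is connected and $|\nabla U|\le1$. If $U$ is not flat, then $H:=-\p_{\nu\nu}U>0$ on the regular part of its free boundary \cite[Section 2]{ESV}. The singular part has dimension at most $N-5$ \cite{JS}. If $N\le6$, then $U$ is flat \cite{O}. We use \cite{O} only for (ii) and (iii) of Theorem \ref{main}.

\smallskip
On the sphere, a minimizing cone is the first Dirichlet eigenfunction of its positivity set, with eigenvalue $N-1$. So two minimizing cones with nested positivity sets coincide. In particular, $x_0$ is regular if a $C^1$ domain touches $\Om$ at $x_0$, from inside or from outside.

\section{Basic properties}\label{secbasic}

We first show that the dilates of $u$ are ordered. For $\alpha>1$, uniqueness, starshapedness and $O\in\Om$ are found in \cite[Sections 3 and 4]{BHS}. We give a proof that needs no regularity at contact points.

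\begin{lemma}\label{star}
The map $t\mapsto u_t$ is nondecreasing, and $w:=2u-x\cdot\nabla u$ is positive and harmonic in $\Om$. If $\alpha>1$, then $u$ is the only minimizer of $E_g$, and $\Om=\{s\theta:\theta\in S^{N-1},\ 0\le s<\rho(\theta)\}$ with $0<\rho\in C^{0,\beta}(S^{N-1})$.
\end{lemma}

\begin{proof}
Writing $\wedge$ and $\vee$ for minimum and maximum, we have
\begin{equation}\label{lattice}
E_{g_1}(v_1\wedge v_2)+E_{g_2}(v_1\vee v_2)=E_{g_1}(v_1)+E_{g_2}(v_2)-\int_{\{v_1>0=v_2\}}(g_1^2-g_2^2).
\end{equation}
Let $\alpha>1$. If $g_1>g_2$ off $O$ and $v_i$ minimizes $E_{g_i}$, then $\{v_1>0=v_2\}$ is a null set. By (P1) it is contained in $\{O\}$, so $v_1\le v_2$ by the maximum principle. With $g_1=g$ and $g_2=t^{1-\alpha}g$, this shows that every minimizer of $E_g$ lies below $u_t$ for $t>1$. Monotonicity and uniqueness follow.

Let $L$ be the $C^{0,\beta}$ seminorm of $\log G$, and let $\mathcal R$ be a rotation. The same comparison gives $u\circ\mathcal R\le u_t$ as soon as $(\alpha-1)\log t>L\|\mathcal R-I\|^\beta$. Hence $\rho(\theta)=\sup\{s:s\theta\in\Om\}$ is positive, and $\log\rho$ has seminorm at most $L/(\alpha-1)$. Finally, $u$ is positive and superharmonic in a punctured ball around $O$, so $u(O)>0$.

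Let $\alpha=1$. Since $E_g\ge0$ is additive over the components $D$ of $\Om$, each $v=u\chi_D$ is a minimizer. By \eqref{lattice}, so is $v\vee v_t$. Therefore $(v-v_t)^+=v\vee v_t-v_t$ is harmonic in $tD$. For $t>1$ it vanishes on $tD\setminus D\ne\emptyset$, hence in all of $tD$. Thus $v=0$ on $\p(tD)$. For $t$ close to $1$ the connected set $D$ meets $tD$, so $D\subset tD$ and $v\le v_t$. Iteration gives this for all $t>1$.

In both cases $w=\p_tu_t|_{t=1}\ge0$ is harmonic in $\Om$. It is positive at a maximum point of $u$ in each component, hence everywhere.
\end{proof}

The next lemma replaces Hopf's lemma near a possibly singular point. It is a form of the boundary Harnack principle, in the spirit of \cite{DS}. We call a Lipschitz function $v\ge0$ on $B_2$ \emph{$L$-admissible} if $v\le L$, $v$ is superharmonic in $\{v>0\}$, and
$$
|B(x,Ls)\cap\{v=0\}|\ge s^N/L\qquad\text{whenever } x\in B_1,\quad 0<v(x)<s\le1/L .
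$$

\begin{lemma}\label{strip}
Let $v$ be $L$-admissible and $D=\{v>0\}\cap B_1$.
\begin{enumerate}
\item[(a)] Let $\delta\le\delta_0(N,L)$ and $\Delta v\ge-\delta$ in $D$. Let $\mu>0$, and let $h\in C(D)$ satisfy $h\ge0$, $\Delta h\le\mu$, and $h\ge\mu$ on $\{v\ge\delta\}$. Then $h\ge c(N,L)\,\mu v$ in $D\cap B_{1/2}$.
\item[(b)] Let $f\in C(B_1)$ satisfy $0\le f\le1$, $\Delta f\ge-1$ in $D$, and $f=0$ outside $D$. Then $f\le C(N,L)\,v$ in $B_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le1/L$ let $\zeta_s$ be the stress function of $D_s=\{0<v<s\}\cap B_1$, extended by zero. Since $\Delta\zeta_s\ge-1$, the mean value inequality on the balls $B(x,Ls)$ gives $\sup\zeta_s\le(1-c)\sup\zeta_s+Cs^2$. So $\zeta_s\le Cs^2$. The function $\zeta_s-\zeta_{s/2}$ is harmonic in $D_{s/2}$, and it is at most $Csv$ outside $D_{s/2}$. By the weak maximum principle it is at most $Csv$ everywhere. Summing over dyadic values of $s$, we get $\zeta_\delta\le C\delta v$ for $\delta\le1/L$.

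Now let $k\ge-1$ and $\Delta k\le1$ in $D_\delta$, with $\liminf k\ge0$ on $\p D_\delta\cap B_1$. For $x_1\in D_\delta\cap B_{1/2}$, the function $k+4|x-x_1|^2+(8N+1)\zeta_\delta$ is superharmonic in $D_\delta$ and nonnegative on its boundary. Evaluating it at $x_1$ gives
$$
k\ge-C\delta v\qquad\text{in }D_\delta\cap B_{1/2}.
$$
For (a) take $k=\frac12(h/\mu-v/\delta)$ with $4C\delta^2\le1$. For (b) take $k=v/\delta-f$ with $\delta=1/L$. On $\{v\ge\delta\}$ both claims are immediate.
\end{proof}

A \emph{Jacobi field} of a minimizing cone $U$ is a harmonic function $\omega$ in $\{U>0\}$ that is smooth up to the regular free boundary and satisfies $\p_\nu\omega=H\omega$ there. These equations are the linearization of the one-phase problem. Positive Jacobi fields were used to study singular points by Simon \cite{Si} and, in the present setting, in \cite{DJS,ESV}; for monotone cones see also \cite{FY}. We prove the version we need.

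\begin{lemma}\label{jacobi}
Let $U$ be a minimizing cone that is not flat, $\omega>0$ a Jacobi field, and $\delta>0$. Then
$$
\inf\{\omega(y):|y|\le s,\ U(y)\ge\delta s\}\to\infty\qquad\text{as }s\to0 .
$$
In particular, if $e\cdot\nabla U\ge0$ for a vector $e$, then $e\cdot\nabla U\equiv0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{U>0\}\cap S^{N-1}$. By (P4), $N\ge5$, $H>0$, and the singular part of $\p\Sigma$ has zero capacity in the sphere. So there is a Lipschitz function $\psi$, vanishing near that part, with
$$
\int_\Sigma\psi^2=1,\qquad \mu:=\int_{\p\Sigma}H\psi^2-\int_\Sigma|\nabla\psi|^2>0 .
$$
Let $\ell=\log\omega$ and $f(s)=\int_\Sigma\psi^2\ell(s\theta)\,d\theta$. Multiply $\Delta\ell=-|\nabla\ell|^2$ by $\psi^2$ and integrate over $\Sigma$:
$$
f''+\frac{N-1}sf'+\int_\Sigma\psi^2(\p_s\ell)^2
=-\frac1{s^2}\Big(\int_\Sigma\big(\psi^2|\nabla_\theta\ell|^2-2\psi\nabla\psi\cdot\nabla_\theta\ell\big)+\int_{\p\Sigma}H\psi^2\Big)\le-\frac\mu{s^2}.
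$$
Hence $F=e^f$ satisfies $(s^{N-1}F')'\le-\mu s^{N-3}F$. Since $F>0$, the limit of $s^{N-1}F'$ at $0$ cannot be positive. So $F$ decreases, and an integration gives $sF'\le-\mu F/(N-2)$. Thus $F(s)\to\infty$ as $s\to0$.

The Harnack inequality for the Robin problem holds on compact subsets of the connected set formed by $\{U>0\}$ and its regular boundary. It is invariant under dilations, so the infimum in the statement is at least $cF(s)$. The last claim follows because $e\cdot\nabla U$ is a bounded Jacobi field.
\end{proof}

\section{Regularity}\label{secreg}

Fix $x_0\in\p\Om\setminus\{O\}$, and put $g_0=g(x_0)$ and
$$
v_{r,t}(y)=\frac{u_t(x_0+ry)}{g_0r},\qquad v_r=v_{r,1},\qquad w_r(y)=w(x_0+ry).
$$
For $t=1+\tau r$ we have $v_{r,t}(y)=t^2v_r((y-\tau x_0)/t)$. Since $\p_tu_t(x)=t\,w(x/t)$, we also have
\begin{equation}\label{diff}
v_{r,t}(y)-v_r(y)=\frac1{g_0}\int_0^\tau(1+sr)\,w_r\Big(\frac{y-sx_0}{1+sr}\Big)\,ds .
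\end{equation}
If $v_{r_k}\to U$, then
\begin{equation}\label{wlim}
w_{r_k}\to-g_0\,x_0\cdot\nabla U\qquad\text{locally uniformly in }\{U>0\}.
\end{equation}

\subsection{Proof of Theorem \ref{main} (i)}
Let $\beta\ge1/2$. We first linearize the problem. Then we show that $w$ is much larger than $r$ at scale $r$, which makes the oscillation of $g$ negligible. Finally we apply Lemma \ref{jacobi}.

\subsubsection{Linearization}

\begin{lemma}\label{lin}
Let $r_k\to0$, $1<t_k\le1+r_k$ and $\ep_k\ge r_k$. Assume that $v_{r_k}$ and $v_{r_k,t_k}$ converge to the same cone $U$, and that $(v_{r_k,t_k}-v_{r_k})/\ep_k\to\omega$ locally uniformly in $\{U>0\}$.
\begin{enumerate}
\item[(a)] If $r_k/\ep_k\to0$, then $\omega$ is a Jacobi field.
\item[(b)] In any case, $\omega$ is not a positive multiple of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near a regular free boundary point of $U$, with inner normal $e_N$. By (P3) we can apply the partial hodograph transform $\xi=(y',v(y))$, $y_N=f(\xi)$, to $v_{r_k}$, $v_{r_k,t_k}$ and $U$. This gives functions $f_k\ge\tilde f_k$ and $f$ on a fixed half-ball in $\{\xi_N\ge0\}$, with $f_k,\tilde f_k\to f$ in $C^1$.

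The function $P(p)=(1+|p'|^2)/p_N$ is uniformly convex near $e_N$. With $g_k(y)=g(x_0+r_ky)/g_0$, the equations become
$$
\dv DP(\nabla f_k)=\dv DP(\nabla\tilde f_k)=2r_k/g_0,
$$
and on $\{\xi_N=0\}$
$$
-P_{p_N}(\nabla f_k)=g_k^2(\xi',f_k),\qquad -P_{p_N}(\nabla\tilde f_k)=t_k^{2-2\alpha}g_k^2(\xi',\tilde f_k).
$$
So $\psi_k=(f_k-\tilde f_k)/\ep_k\ge0$ solves $\dv(A_k\nabla\psi_k)=0$, where $A_k\to A:=D^2P(\nabla f)$ uniformly. Its conormal derivative is
$$
j_k=A_k\nabla\psi_k\cdot e_N=\ep_k^{-1}\big(t_k^{2-2\alpha}g_k^2(\xi',\tilde f_k)-g_k^2(\xi',f_k)\big).
$$
Since $g$ is $C^{0,1/2}$ near $x_0$ and $0\le1-t_k^{2-2\alpha}\le Cr_k$,
\begin{equation}\label{jk}
-C\Big(\frac{r_k}{\ep_k}\psi_k\Big)^{1/2}-C\frac{r_k}{\ep_k}\ \le\ j_k\ \le\ C\Big(\frac{r_k}{\ep_k}\psi_k\Big)^{1/2}.
\end{equation}
In particular $1+\psi_k$ satisfies a Robin condition with a uniformly bounded coefficient. In the open half-ball, $\psi_k\to\psi:=\omega(\xi',f)\,\p_Nf$. By the Harnack, H\"older and energy estimates for conormal problems \cite[Chapter 5]{L}, this convergence is uniform and weak in $H^1$ on a smaller half-ball, up to $\{\xi_N=0\}$. The $j_k$ are therefore bounded there, and they converge weakly$^*$ to the conormal derivative $j$ of $\psi$.

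In case (a), \eqref{jk} gives $j=0$. Then $\psi$ is smooth and solves the linearization of the transformed one-phase problem at $f$. In the original variables, this says that $\omega$ is a Jacobi field.

If $\omega=mU$ with $m>0$, then $\psi=m\xi_N\p_Nf$ vanishes on $\{\xi_N=0\}$, and \eqref{jk} gives $j\le0$. But $j=mA_{NN}\p_Nf>0$.
\end{proof}

\subsubsection{A lower bound for $w$}\label{parlower}
By (P1), the $v_r$ are $L$-admissible for a fixed $L$ and all small $r$. Fix $\delta\le\delta_0$ so small that the sets $\overline B_1\cap\{v_r\ge\delta\}$ are not empty, and define
$$
W(r)=\min_{\overline B_1\cap\{v_r\ge\delta\}}w_r,\qquad m(r)=\inf_{\Om\cap B(x_0,r)}\frac wu .
$$
The function $W$ is positive, and it is bounded because $u$ is Lipschitz. We claim that
\begin{equation}\label{super}
W(r)/r\to\infty\qquad\text{as }r\to0 .
\end{equation}
Since $W(r)\ge\delta g_0r\,m(r)$, it suffices to show that $m(r)\to\infty$. By Lemma \ref{strip}(a) we have $m(r)>0$ for small $r$, and $m(r)$ increases as $r$ decreases. Suppose that its limit $m>0$ is finite. The function
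$$
h_r=\frac{w_r}{g_0r}-m(2r)\,v_r
$$
satisfies $h_r\ge0$ and $\Delta h_r\le mr/g_0$ in $B_2\cap\{v_r>0\}$. Let $\mu_r$ be its minimum on $\overline B_1\cap\{v_r\ge\delta\}$. Either $\mu_r\le mr/g_0$, or Lemma \ref{strip}(a) gives $m(r/2)\ge m(2r)+c\mu_r$. Hence $\mu_r\to0$.

Take $r_k\to0$ with $v_{r_k}\to U$. The positive harmonic functions $w_{r_k}/(g_0r_k)$ are bounded at the minimum points, and $\{U>0\}$ is connected. So a subsequence converges to a harmonic function. This limit is at least $mU$, with equality at some point of $\{U\ge\delta\}$. It therefore equals $mU$.

By \eqref{wlim}, $x_0\cdot\nabla U=0$. Hence $v_{r_k,1+r_k}\to U$, and \eqref{diff} gives $(v_{r_k,1+r_k}-v_{r_k})/r_k\to mU$. This contradicts Lemma \ref{lin}(b), and \eqref{super} is proved.

\subsubsection{Conclusion}
Let $r_k\to0$. Along a subsequence, $v_{r_k}\to U$ and, by Harnack's inequality, $w_{r_k}/W(r_k)\to\omega>0$ locally uniformly in $\{U>0\}$. Put
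$$
\tau_k=\big(r_k/W(r_k)\big)^{1/2},\qquad t_k=1+\tau_kr_k,\qquad \ep_k=\tau_kW(r_k)/g_0 .
$$
By \eqref{super}, $\tau_k\to0$ and $r_k/\ep_k=g_0\tau_k\to0$. By \eqref{diff}, $(v_{r_k,t_k}-v_{r_k})/\ep_k\to\omega$. So Lemma \ref{lin}(a) shows that \emph{every such limit $\omega$ is a Jacobi field}.

Now choose $r_k\le1/k$ with $2W(r_k)\ge\sup_{r\le1/k}W(r)$. Then $W(sr_k)\le2W(r_k)$ for $0<s<1$. In the limit, each set $\{|y|\le s,\ U\ge\delta s\}$ contains a point where $\omega\le2$. By Lemma \ref{jacobi}, $U$ is flat. Thus $x_0$ is regular.

It remains to see that $w(x_0)=g_0\,x_0\cdot\nu$ is positive. All blow-ups at $x_0$ are now flat. So every limit $\omega$ is a positive harmonic function in a half-space with zero Neumann data, that is, a constant. It follows that $W(r/2)/W(r)\to1$ as $r\to0$. If $w(x_0)=0$, then (P3) gives $W(r)\le Cr^\beta$, which is incompatible with this limit. \qed

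\subsection{Proof of Theorem \ref{main} (ii) and (iii)}
Let $x_0$ be singular and let $U$ be a blow-up. By \eqref{wlim} and Lemma \ref{jacobi}, $U$ is invariant in the direction $x_0$. It then defines a minimizing cone in $\R^{N-1}$ that is not flat. So $N\ge8$ by (P4), and (ii) follows.

For (iii), $O\in\Om$ by Lemma \ref{star}. For the dimension bound we argue as in the study of monotone families in \cite{FY}. Let $t(x)=|x|/\rho(x/|x|)$, which is continuous. Let $\mathcal S$ be the cone of those $x\ne O$ for which $x/t(x)$ is singular, and extend $\Theta$ to $\mathcal S$ as a $0$-homogeneous function.

We use the criterion \cite[Proposition 7.3]{FRS}. It gives $\dim\mathcal S\le N-7$ if, for each $x_0\in\mathcal S$ and $\ep>0$, there is $\eta>0$ such that for $r<\eta$ the set $\mathcal S\cap\overline B(x_0,r)\cap\{|\Theta-\Theta(x_0)|\le\eta\}$ lies within distance $\ep r$ of an $(N-7)$-plane through $x_0$. By scaling we may assume $t(x_0)=1$. The directions of invariance of a non-flat cone form a space of dimension at most $N-7$. So, by compactness, it suffices to prove the following: if
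$$
v_{r_k}\to U,\qquad x_k=x_0+r_ky_k\in\mathcal S,\qquad y_k\to y,\qquad\Theta(x_k)\to\Theta(x_0),
$$
then $y\cdot\nabla U\equiv0$.

Let $t_k=t(x_k)\to1$. Up to factors tending to $1$, the functions $v_{r_k,t_k}(y_k+\cdot)$ are rescalings of $u$ at $x_k/t_k\to x_0$. By almost monotonicity and $\Theta(x_k)\to\Theta(x_0)$, their Weiss energies tend to $\Theta(x_0)$ at every radius. So a subsequence converges to a minimizing cone $U'$. By Lemma \ref{star}, $U'(\cdot-y)$ and $U$ are ordered. Blowing down, $U'$ and $U$ are ordered, hence equal. By homogeneity $y\cdot\nabla U$ has a sign, and it vanishes by Lemma \ref{jacobi}.

Since $\mathcal S$ is a cone, $\dim(\mathcal S\cap S^{N-1})\le N-8$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Om'$ be a solution as in (a). Take the least $t$ with $\Om'\subset t\Om$. A common boundary point is regular for $t\Om$, and comparing the stress functions there gives $g\le t^{1-\alpha}g$. So $t\le1$. In the same way, the largest $t$ with $t\Om\subset\Om'$ is at least $1$. Thus $\Om'=\Om$. The claim now follows from Theorem \ref{main}, and from Theorem \ref{example}, which is proved next.
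\end{proof}

\section{Singular solutions}\label{secsing}

Fix $N\ge8$ and $0<\beta<1/2$, and write $x=(x',z)\in\R^7\times\R^{N-7}$. We shall give $g$ a steep H\"older profile across a singular cylinder. Then we show that a suitable dilate of $\p\Om$ lies between two barriers that meet at a point of the axis.

\subsection{The cone and its leaves}
In this section $U$ is the minimizing cone of \cite{DJ1} in $\R^7$, also regarded as a function on $\rn$. It is invariant under $\mathcal G=O(6)\times O(1)$, and $\Gamma=\{U>0\}$ is the cone over a band of latitudes $|\vartheta|<\vartheta_0$. Set
$$
K=\Gamma\times\R^{N-7},\qquad d(x)=\dist(x,\p K).
$$

The positive homogeneous Jacobi fields of $U$ in $\R^7$ have degrees $-\gamma$ and $\gamma-5$, where $-\gamma(5-\gamma)$ is the first eigenvalue of $\int_\Sigma|\nabla\psi|^2-\int_{\p\Sigma}H\psi^2$ on $\Sigma=\Gamma\cap S^6$. We have
$$
1<\gamma<2 .
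$$
The upper bound is the estimate on decay rates in \cite[Section 1.1]{FTW1}. For the lower bound, test with $\psi=\cos^{-4}\vartheta$. It satisfies $\Delta_{S^6}\psi=4\psi$ and $\p_\nu\psi/\psi=4\tan\vartheta_0<5\tan\vartheta_0=H$, so $\gamma(5-\gamma)>4$.

By \cite[Theorem 1.1]{DJS} there are entire minimizers $V^-\le U\le V^+$ with smooth free boundaries. These boundaries are radial graphs whose dilates foliate the two sides of $\p\Gamma$. At infinity, both $V^\pm-U$ and the normal displacement of the free boundary are asymptotic to a nonzero multiple of one of the two Jacobi fields above.

We also use that $U$ is \emph{strictly} minimizing (\cite{DJ1}; \cite[Theorem 1.4 and its proof]{FTW2}; see the summary in \cite[Section 1]{FTW1}). Precisely, there are a subsolution below $U$ and a supersolution above $U$ whose dilates foliate the two sides, and which differ from $U$ at infinity by terms that decay more slowly than $|y|^{\gamma-5}$. Hence $V^\pm-U$ decays at the slow rate $|y|^{-\gamma}$. Otherwise every dilate of the barrier would lie beyond $V^\pm$ near infinity, and sliding the dilates towards $U$ would give $V^\pm=U$.

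Let $V=V^\pm$, $\Phi=V-y\cdot\nabla V$ and $\jy=(1+|y|^2)^{1/2}$. The function $\pm\Phi$ is a positive solution of the problem linearized at $V$. The expansion above, with Harnack and Schauder estimates at scale $\jy$, gives
\begin{equation}\label{leaf}
\begin{gathered}
|\nabla V|\le1,\qquad |V-U|+|\Phi|+\jy|\nabla\Phi|\le C\jy^{-\gamma}\quad\text{in }\{V>0\},\\
\dist(y,\p\Gamma)\ge c\jy^{-\gamma}\quad\text{on }\p\{V>0\}.
\end{gathered}
\end{equation}
Also $|\nabla V|\ge c$ in $\{V>0\}$ for large $|y|$, because $\nabla U\ne0$ on $\overline\Gamma\setminus\{0\}$.

Put $V^\pm_\la(x')=\la V^\pm(x'/\la)$, so that $\p_\la V_\la=\Phi(x'/\la)$. There are continuous $1$-homogeneous functions $\Lambda^\pm\ge0$ of $x'$ such that
$$
\{V^+_\la>0\}=\{\Lambda^+<\la\},\qquad\{V^-_\la>0\}=\{\Lambda^->\la\}.
$$
Here $\Lambda^+>0$ exactly outside $\overline\Gamma$, and $\Lambda^->0$ exactly in $\Gamma$.

\subsection{Barriers}
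We let the parameter of the leaf depend on the point, as is done for minimal cylinders in \cite{ES}. Fix $x_0=(0,z_0)$ with $|z_0|=1$. For $0<\ep\le R_0$, with $R_0$ small, set
$$
X=x-x_0,\quad R=(\ep^2+|X|^2)^{1/2},\quad q=\frac{2+\gamma}{1+\gamma},\quad\la=R^q,\quad y=\frac{x'}\la,\quad b=\la\jy^{-\gamma},
$$
$$
F^\pm(x)=\la V^\pm(y),\qquad D^\pm_\ep=\{F^\pm>0\}.
$$
Until further notice, constants depend only on $N$ and $\beta$. Since $\jy\le2R/\la$, $\la^{1+\gamma}=R^{2+\gamma}$ and $\gamma<2$,
\begin{equation}\label{scales}
b\ge cR^2,\qquad\la^3R^{-4}\jy^{2-\gamma}\le C,\qquad\la^2R^{-2}\jy^{1-\gamma}\le Cb^{1/2}.
\end{equation}
By \eqref{leaf},
\begin{equation}\label{dist}
|F^\pm-U|\le Cb\ \text{ in }D^\pm_\ep,\qquad d\ge cb\ge cR^2\ \text{ on }\p D^\pm_\ep .
\end{equation}

\begin{lemma}\label{barrier}
There is $R_0<1/10$ with the following property. For $0<\ep\le R_0$ there are functions $Z^\pm$, smooth on $\overline{D^\pm_\ep}\cap B(x_0,4R_0)$, such that there
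$$
-\Delta Z^\pm\ge|\Delta F^\pm|+1,\qquad|Z^\pm|\le Cb^\beta F^\pm\le F^\pm/2 .
$$
The functions $h^\pm=F^\pm\pm Z^\pm$ satisfy $\big||\nabla h^\pm|-1\big|\le\min\{Cd^\beta,1/2\}$ on $\p D^\pm_\ep$. For $r\le R_0$, the functions $r^{-1}(F^\pm+Z^\pm)(x_0+r\,\cdot)$, extended by zero, are $L$-admissible with $L=L(N,\beta)$.
\end{lemma}

\begin{proof}
We omit the signs. Direct differentiation gives
$$
\nabla F=\nabla V+\Phi\nabla\la,\qquad
\Delta F=\Phi\Delta\la+\frac2\la\nabla\Phi\cdot\nabla_{x'}\la-\frac{|\nabla\la|^2}\la\,y\cdot\nabla\Phi .
$$
We have $|\nabla\la|\le C\la/R$, $|\nabla_{x'}\la|\le C\la^2|y|/R^2$ and $|\Delta\la|\le C\la/R^2$. With \eqref{leaf} and \eqref{scales}, this yields
\begin{equation}\label{F}
|\Delta F|\le Cb/R^2,\qquad X\cdot\nabla F=F+O(b),\qquad\big||\nabla F|^2-1\big|\le Cb^{1/2}\ \text{ on }\p D_\ep .
\end{equation}

Since $1<\gamma<2$, a large multiple of $(1+V)^{2-\gamma}+\jy^{-5}$ is a supersolution of
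$$
-\Delta\Psi=\jy^{-\gamma}\ \text{ in }\{V>0\}\subset\R^7,\qquad\Psi=0\ \text{ on }\p\{V>0\}.
$$
By exhaustion and Schauder estimates, this problem has a solution with $|\nabla^k\Psi|\le C\jy^{2-\gamma-k}$ for $k\le2$. As $V$ is comparable to the distance from its zero set, $|\Psi|\le C\jy^{1-\gamma}V$.

Let $Z_1=\la^3R^{-2}\Psi(y)$. In $\Delta Z_1$, each term in which a derivative falls on $\la$ or $R$ is $O(\la^3R^{-4}\jy^{2-\gamma})$. So \eqref{scales} gives
$$
-\Delta Z_1\ge b/R^2-C,\qquad|Z_1|\le Cb^{1/2}F .
$$
Let $\sigma=2\beta<1$. From \eqref{F}, $F\le CR$ and $\Delta R^\sigma\ge cR^{\sigma-2}$ we get
\begin{align*}
\Delta(R^{\sigma-1}F^2)&\ge2R^{\sigma-1}|\nabla F|^2-CR^{\sigma-2}F-CR^{\sigma-2}b,\\
\Delta(R^\sigma F)&\ge cR^{\sigma-2}F-CR^{\sigma-2}b .
\end{align*}
Define $Z=k_1Z_1-R^{\sigma-1}F^2-k_2R^\sigma F$. For large constants $k_1,k_2$, and then small $R_0$,
$$
-\Delta Z\ge|\Delta F|+b/R^2+2R^{\sigma-1}|\nabla F|^2-C .
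$$
Where $|y|$ is large, $|\nabla F|\ge c$. Elsewhere $b/R^2\ge cR^{q-2}$. Since $\sigma<1$ and $q<2$, the right-hand side exceeds $|\Delta F|+1$ if $R_0$ is small. Moreover $|Z|\le C(b^{1/2}+R^\sigma)F\le Cb^\beta F$. This bound, \eqref{F} and \eqref{dist} give the estimate for $|\nabla h|$.

For admissibility, let $0<F(x)<s\le cR_0$ with $|X|<R_0$, and let $\la_0=\la(x)$. The zero set of the minimizer $V_{\la_0}$ contains a ball of $\R^7$ of radius $cs$ within distance $Cs$ of $x'$. On $B(x,2Cs)$ we have $|\la-\la_0|\le CR_0^{q-1}s$, and so $\|V_\la-V_{\la_0}\|_\infty\le CR_0^{q-1}s$. For small $R_0$, nondegeneracy forces all these $V_\la$ to vanish on the concentric ball of radius $cs/2$. Hence $|B(x,2Cs)\cap\{F=0\}|\ge cs^N$. The other requirements are clear.
\end{proof}

Thus $-\Delta h^+\ge1$ in $D^+_\ep$ and $\Delta h^-\ge0$ in $D^-_\ep$. We extend $h^\pm$ by zero and write $B=B(x_0,R_0)$. The next lemma shows that a function trapped between the barriers cannot have a much larger slope on the outer one than on the inner one.

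\begin{lemma}\label{osc}
Let $v\in C(B)$ be $\mathcal G$-invariant, with $0\le-\Delta v\le1$ in $\{v>0\}$, and let $c_2h^-\le v\le C_2h^+$ in $B$ for some $c_2,C_2>0$. Put
$$
a^+(r)=\sup_{B(x_0,r)\cap D^+_\ep}\frac v{h^+},\qquad a^-(r)=\inf_{B(x_0,r)\cap D^-_\ep}\frac v{h^-}.
$$
Then $\osc(r):=a^+(r)-a^-(r)\le Cr^{2\beta}$ for $\ep\le r\le R_0$, with $C=C(N,\beta,C_2)$.
\end{lemma}

\begin{proof}
The function $\osc$ is nondecreasing and at most $C_2$, and $0\le a^-(r)\le CC_2$ for $r\ge\ep$. By iteration, it suffices to find $\theta\in(0,1/8)$ and $k$ such that
\begin{equation}\label{decay}
\osc(\theta r)\le\max\{\theta^{2\beta}\osc(r),\,kr^{2\beta}\}\qquad\text{for }\ep\le\theta r,\ r\le R_0 .
\end{equation}
We fix $\theta$ below. Suppose that \eqref{decay} fails for each $k\in\mathbb N$, with some data $v,\ep,r$ depending on $k$. Write $o_k=\osc(r_k)$ and $a_k=a^-(r_k)$. Then $r_k^{2\beta}/o_k\to0$, and so $r_k\to0$. Let $v_k,h^\pm_k$ be the rescalings of $v,h^\pm$ by $f\mapsto r_k^{-1}f(x_0+r_k\,\cdot)$. We have
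$$
a_kh_k^-\le v_k\le(a_k+o_k)h_k^+\qquad\text{in }B_1 .
$$
On compact subsets of $K$ in the rescaled variables, $b\le Cr_k^2$. Hence $|h_k^\pm-U|\le Cr_k^{2\beta}=o(o_k)$ there. So a subsequence of $(v_k-a_kU)/o_k$ converges in $K\cap B_1$ to a $\mathcal G$-invariant harmonic function $h$ with $0\le h\le U$.

Expand $h$ in homogeneous $\mathcal G$-invariant harmonic functions that vanish on $\p K$. Apart from $U$, all of them have degree at least $2$. Indeed, among those that are odd in some $z_i$, the lowest degree is that of $z_iU$, which is positive in $K\cap\{z_i>0\}$. The remaining ones are even in all variables. By the min-max principle, the second degree in this class is at least that of the second even spherical harmonic, which is $2$. Consequently there is $\ell\in[0,1]$ with
$$
\int_{K\cap B_{4\theta}}|h-\ell U|\le C\theta^{N+2}.
$$
Consider
$$
f_k^+=o_k^{-1}\big(v_k-(a_k+\ell o_k)h_k^+\big)^+,\qquad f_k^-=o_k^{-1}\big((a_k+\ell o_k)h_k^--v_k\big)^+ .
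$$
In $B_1$ they satisfy $0\le f_k^\pm\le h_k^\pm\le C$ and $\Delta f_k^\pm\ge-r_k/o_k\to0$. They converge almost everywhere to $(h-\ell U)^\pm\chi_K$. By dominated convergence and the mean value inequality, $f_k^\pm\le C\theta^2$ in $B_{2\theta}$ for large $k$.

Apply Lemma \ref{strip}(b) at scale $2\theta$, with the admissible functions of Lemma \ref{barrier}. It gives $f_k^\pm\le C\theta h_k^\pm$ in $B_\theta$. Hence $\osc(\theta r_k)\le2C\theta\,o_k$, with $C$ independent of $\theta$. If $2C\theta\le\theta^{2\beta}$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{example}}
We first treat the degree $\alpha=2N+1$, and then transfer the example to all degrees.

\subsubsection{The weight}
For parameters $M,A\ge1$ and $c_1=2^{-\alpha}/(2N+4)$, define on $S^{N-1}$
$$
G=\max\{c_1d,\ M-Ad^\beta\}\ \text{ in }K,\qquad G=M+Ad^\beta\ \text{ outside }K .
$$
Then $g=|x|^\alpha G$ satisfies \eqref{hyp}. The minimizer $u$ of $E_g$ is unique, hence invariant under $\mathcal G\times O(N-7)$. We claim that there is $C_0=C_0(N)\ge1$ such that, for every $\eta>0$ and all $A\ge A(M,\eta)$,
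\begin{equation}\label{init}
\frac{(1-|x|^2)U-\eta}{2N+4}\le u\le C_0V^+_\eta\qquad\text{in }B_{1/2}.
\end{equation}

Since $G\ge c_1d$ and $\alpha>2N$, the integral of $g^{-1/2}$ over $\rn\setminus B_1$ is bounded independently of $M$ and $A$. H\"older's inequality gives $|\Om|\le C+C\phi(\Om)^{1/5}$. On the other hand, $E_g(u)\le0$ and the Saint-Venant inequality give $\phi(\Om)\le T(\Om)\le C|\Om|^{1+2/N}$. So $|\Om|\le C(N)$, and therefore $u\le C(N)$.

As $A\to\infty$, $g\to\infty$ uniformly near the compact set $\overline B_1\cap\{V^+_\eta=0\}$. By nondegeneracy, $u$ vanishes on this set for large $A$. Lemma \ref{strip}(b) with $v=V^+_\eta$ now gives the upper bound in \eqref{init}.

Next let $x$ range in a compact subset of $K\cap B_1$, and let $B'=B(x,s)$ with $s=d(x)/2$. For large $A$ we have $g=c_1d\,|\cdot|^{\alpha-1}\le s/(N+2)$ on $B'$. By \eqref{lattice}, $E_g(u\wedge u_{B'})\le E_g(u_{B'})$, and so
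$$
T(B')-T(B'\cap\Om)\le\phi(B'\setminus\Om)\le\frac{s^2}{(N+2)^2}|B'\setminus\Om| .
$$
The Saint-Venant inequality gives $T(B'\cap\Om)\le T(B')\,|B'\cap\Om|/|B'|$. So the left-hand side is at least $\frac{s^2}{N(N+2)}|B'\setminus\Om|$. Hence $B'\setminus\Om$ is a null set, and it is empty by (P1).

Thus, for large $A$, $\Om$ contains the set where the first term in \eqref{init} is positive. There, minus the Laplacian of that term equals $U\le1$. The lower bound follows by comparison.

\subsubsection{Trapping a dilate}
For $t\ge4$ let $v^t=u_t/t$. Then $-\Delta v^t=1/t$ in $t\Om$, and $|\nabla v^t|=t^{-\alpha}g$ at regular boundary points. Put $c_2=1/(8N+16)$ and $C_2=2C_0$. Choose, in this order, $t_1\ge4$, $M\ge1$ and $t_2>t_1$ such that
\begin{equation}\label{choice}
(2/t_1)^\alpha<c_2/2,\qquad M(2t_1)^{-\alpha}>2C_2,\qquad M(2/t_2)^\alpha<c_2/2 .
\end{equation}
Let $\la_*=(R_0/2)^q$. By \eqref{init} with $\eta$ small, for all large $A$ and all $t\in[t_1,t_2]$,
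\begin{equation}\label{init2}
v^t\le C_0V^+_{\la_*}\ \text{ in }B_2,\qquad v^t\ge2c_2U\ \text{ in }\overline B\cap\{\Lambda^-\ge\la_*\}.
\end{equation}

Define the continuous functions $e^\pm=\big(\big[(\Lambda^\pm)^{2/q}-|X|^2\big]^+\big)^{1/2}$. Then $D^+_\ep=\{e^+<\ep\}$ and $D^-_\ep=\{e^->\ep\}$. Set
$$
\ep^+(t)=\max_{\overline B\cap t\overline\Om}e^+,\qquad\ep^-(t)=\max_{\overline B\setminus t\Om}e^- .
$$
By \eqref{init2}, $\Lambda^\pm\le\la_*$ on the respective sets. So $\ep^\pm\le R_0/2$, and on these sets $e^\pm$ vanishes where $|X|\ge R_0/2$. Let $\chi$ be a continuous cutoff, supported in $B$ and equal to $1$ on $B(x_0,R_0/2)$. Then $\ep^\pm(t)$ is the maximum of $(\chi e^\pm)(tx)$ over $x\in\overline\Om$, respectively over $x\notin\Om$. Hence $\ep^\pm$ are continuous in $t$.

Suppose that $\ep:=\max\{\ep^+(t),\ep^-(t)\}>0$. Then $D^-_\ep\subset t\Om\subset D^+_\ep$ within $B$. On $\p B$ we have $\la>\la_*$, so \eqref{init2} gives $c_2h^-\le v^t\le C_2h^+$ there. By the maximum principle these inequalities hold in $B$.

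If $\ep^+(t)=\ep$, there is a contact point $x^+\in\p(t\Om)\cap\p D^+_\ep$. If $\ep^-(t)=\ep$, there is a contact point $x^-\in\p(t\Om)\cap\p D^-_\ep$. At such points $R\le R_0/2$. They are regular because $\p D^\pm_\ep$ is smooth, and so
$$
t^{-\alpha}g(x^+)\le2C_2,\qquad t^{-\alpha}g(x^-)\ge c_2/2 .
$$
Recall that $1/2\le|x|\le2$ in $B$, that $G\ge M$ outside $K$, and that $G\le M$ in $K$. By \eqref{choice}, there is no point $x^+$ when $t=t_1$, and no point $x^-$ when $t=t_2$. Therefore $\ep^+(t_1)\le\ep^-(t_1)$ and $\ep^+(t_2)\ge\ep^-(t_2)$. Fix $t\in[t_1,t_2]$ with $\ep^+(t)=\ep^-(t)$.

We claim that this common value is zero if $A$ is large. Otherwise both $x^+$ and $x^-$ exist. Let $d_\pm=d(x^\pm)>0$ and $r=\max\{R(x^+),R(x^-)\}\ge\ep$. By \eqref{dist}, $r\le r^{2\beta}\le C(d_+^\beta+d_-^\beta)$. Lemmas \ref{barrier} and \ref{osc} give
$$
t^{-\alpha}\big(g(x^+)-g(x^-)\big)\le a^+(r)(1+Cd_+^\beta)-a^-(r)(1-Cd_-^\beta)\le C(d_+^\beta+d_-^\beta).
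$$
The first inequality in \eqref{choice} shows that $G>1$ in the direction of $x^-$. So $G=M-Ad^\beta$ there, and
$$
g(x^\pm)=M|x^\pm|^\alpha\pm A|x^\pm|^{\alpha-\beta}d_\pm^\beta .
$$
Since $\big||x^\pm|-1\big|\le r$, it follows that
$$
g(x^+)-g(x^-)\ge(2^{-\alpha}A-CM)(d_+^\beta+d_-^\beta).
$$
The constants $C$, $M$ and $t_2$ do not depend on $A$. For large $A$ the two estimates are incompatible, and the claim follows.

We have shown that $\Lambda^+\le|X|^q$ in $B\cap t\Om$ and $\Lambda^-\le|X|^q$ in $B\setminus t\Om$. As $q>1$, the sets $(t\Om-x_0)/r$ converge to $K$ when $r\to0$. So $x_0$ is a singular point of $\p(t\Om)$. By symmetry, $\p\Om$ is singular on the whole sphere $\{x'=0,\ |z|=1/t\}$.

\subsubsection{Changing the degree}
Keep $g$, $u$ and $\Om$ as above, and let $n(x)=|x|/\rho(x/|x|)$. By Lemma \ref{star}, for every $a\ge1$ the weight $g\,n^{a-\alpha}$ satisfies \eqref{hyp} with degree $a$ and the same $\beta$. We show that $u$ minimizes the corresponding energy, by using the dilates $u_t$ as a calibration. A dilate of $\Om$ then solves \eqref{shape} for this weight, which completes the proof.

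First let $a=1$, $\hat g=g\,n^{1-\alpha}$ and $\hat E=E_{\hat g}$. Let $t<s$ lie in a compact subset of $(0,\infty)$. The set $s\Om\setminus t\Om$ has measure $O(s-t)$. On it, $\hat g$ differs from $t^{1-\alpha}g$ and from $s^{1-\alpha}g$ by $O(s-t)$. The minimality of $u_t$ and $u_s$ for these two weights gives
\begin{equation}\label{layer}
\hat E(v)\ge\max\{\hat E(u_t),\hat E(u_s)\}-C(s-t)^2\qquad\text{if }u_t\le v\le u_s .
\end{equation}
In particular $\hat E(u_t)=t^{N+2}\hat E(u)$ is constant in $t$, so it is zero.

Let $v\ge0$ be a bounded $H^1$ function with compact support. By \eqref{lattice} and \eqref{layer},
$$
\hat E(v\wedge u_s)-\hat E(v\wedge u_t)=\hat E\big((v\wedge u_s)\vee u_t\big)-\hat E(u_t)\ge-C(s-t)^2 .
$$
Summing over fine partitions, we see that $\hat E(v\wedge u_t)$ is nondecreasing in $t$. It tends to $0$ as $t\to0$. It equals $\hat E(v)$ for large $t$, because $u(O)>0$. Thus $\hat E(v)\ge0$. Taking for $v$ the stress function of a bounded solution of \eqref{shape} for $\hat g$, we get $S\le1$. Since $\hat E(u)=0$, we conclude that $S=1$ and that $u$ minimizes $\hat E$.

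For $a>1$, the weight $\hat g\,n^{a-1}$ is at most $\hat g$ in $\Om$ and at least $\hat g$ outside $\Om$. So $u$ minimizes its energy as well. \qed

\section{The origin in the case $\alpha=1$}\label{secorigin}

The regularity argument of \cite{BHS} applies where $g>0$. The next example shows that for $\alpha=1$ the origin must really be excluded, both in Theorem \ref{main} and in the planar statement of \cite[Theorem 2.1]{BHS}.

\begin{proposition}
For every $N\ge2$ there are a weight $g$, with $\alpha=1$ and $G$ Lipschitz, and a solution of \eqref{shape} that has a conical vertex at $O$.
\end{proposition}

\begin{proof}
Let $s\ge0$ be given by $s^2=(x_2^2+\dots+x_N^2)/(N-1)$, and put
$$
Q=\tfrac16\big(x_1|x_1|-4s^2\big),\qquad P=x_1^3-3x_1s^2,\qquad K_0=\{Q>0\}=\{x_1>2s\}.
$$
Then $P$ is harmonic, and $-\Delta Q\ge1$ with equality for $x_1>0$. Also $P>0$ on $\overline K_0\setminus\{O\}$. The set $\Om=\{x\in K_0:Q>P\}$ is bounded, with radial function $\rho=Q/P$. Its tangent cone at $O$ is $K_0$, and its stress function is $f=Q-P$. On the sphere define
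$$
G=|\nabla Q-\rho\nabla P|\ \text{ in }K_0,\qquad G=|\nabla Q|\ \text{ outside }K_0 .
$$
This function is Lipschitz. It is positive, since $\theta\cdot(\nabla Q-\rho\nabla P)=-Q$ in $K_0$. We have $|\nabla f|=g$ on $\p\Om\setminus\{O\}$. Pohozaev's identity and the divergence theorem give
$$
(N+2)T(\Om)=\int_{\p\Om}g^2\,x\cdot\nu=(N+2)\phi(\Om).
$$
It remains to prove that $S\le1$.

Suppose that $S>1$, and let $\Om'$ solve \eqref{shape}. Then $|\nabla u_{\Om'}|=\sqrt S\,g$ at its regular boundary points. In a small closed neighborhood $\mathcal N$ of $\overline\Om$ we have $f<0$ outside $\overline\Om$, and $\nabla f\ne0$ outside $\Om\cup\{O\}$. So for small $\eta>0$ the set $D_\eta=\{x\in\mathcal N:f>-\eta\}$ is open, is of class $C^{1,1}$, contains $O$, and shrinks to $\overline\Om$ as $\eta\to0$.

The ratio $|\nabla f|/g$ equals $1$ on $\p\Om\setminus\{O\}$, and it tends to $1$ as $x\to O$ outside $\Om$. We can therefore fix $\eta$ with $|\nabla f|<\sqrt S\,g$ on $\p D_\eta$. Decrease $t$ from $+\infty$ until $\p(tD_\eta)$ first touches $\overline{\Om'}$, at a point $x\ne O$. This point is regular for $\Om'$, and $u_{\Om'}\le t^2(f(\cdot/t)+\eta)$ in $\Om'$. Hence
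$$
\sqrt S\,g(x)\le t\,|\nabla f(x/t)|<\sqrt S\,g(x),
$$
a contradiction.
\end{proof}

\end{document}
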